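\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{hypotheses}[subsubsection]{Hypotheses}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Surj}{Surj}
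\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\QT}{QTwist}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\bklpr}{\Sel^{\mathrm{BKLPR}}_\nu}
\newcommand{\pbklpr}[1]{\Sel^{\mathrm{BKLPR},#1}_\nu}

\title[A short proof of the Ellenberg--Landesman theorem]
{Framed Hurwitz spaces and Selmer groups of quadratic twists:
a short proof of the Ellenberg--Landesman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg and Landesman showed that odd Selmer groups in a quadratic twist
family of abelian varieties over a function field follow the
Bhargava--Kane--Lenstra--Poonen--Rains distribution, when first the degree of
the twist and then the size of the constant field tend to infinity. We give a
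short proof, which also removes their lower bound on the primes involved. The
main idea is to frame the twists at all the bad places. This makes the parity of
the Selmer rank constant in each family. It also lets us count components of
the relevant Hurwitz spaces by hand, with no big monodromy theorem, and bound
their Betti numbers by cutting the curve into a disc.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $\nu$-Selmer group $\Sel_\nu(A)$ of an abelian variety $A$ over a global
field is a finite group which bounds the Mordell--Weil rank of $A$. Poonen and
Rains \cite{PR}, for $\nu$ prime, and Bhargava, Kane, Lenstra, Poonen and Rains
\cite{BKLPR}, in general, predicted how it is distributed as $A$ varies: it
should behave like the cokernel of a large random alternating matrix over
$\Z/\nu\Z$. Ellenberg and Landesman \cite{EL} confirmed these BKLPR heuristics
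for quadratic twists over function fields, with an error that vanishes as the
constant field grows.

Their proof uses a homological stability theorem for surface braid groups, a big
monodromy theorem, a double cover governing the parity of the rank, and a
logarithmic compactification of configuration space. In this paper we prove
their theorem without these four ingredients. No result of \cite{EL} is used,
and no stability or big monodromy theorem is quoted.

\subsection{Main results}

Let $C$ be a smooth proper geometrically connected curve over $\F_q$, with $q$
odd. Let $U \subset C$ be a nonempty open whose reduced complement $Z$ is
nonempty. Fix an odd integer $\nu>1$ prime to $q$ and put $\Lambda := \Z/\nu\Z$.
Let $A \to U$ be an abelian scheme of relative dimension $r$ with a polarization
of degree prime to $\nu$.

For a finite extension $k/\F_q$ and an even $n>0$, let $\QT^n(k)$ be the set of
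isomorphism classes of double covers $\chi$ of $C_k$ whose branch divisor is
reduced, has degree $n$, and lies in $U$. We give this set the uniform measure.
(Each $\chi$ has two automorphisms, so this is also the groupoid measure.) Write
$A_\chi$ for the twist of $A$ by $\chi$, and $\bklpr$ for the predicted
distribution, recalled in Definition~\ref{def:bklpr}.

\begin{hypotheses}\label{hyp}
We assume the following throughout.
\begin{enumerate}[(a)]
\item The finite \'etale cover $A[\nu] \to U$ is tame.
\item The geometric component groups of the N\'eron model of $A$ over $C$ have
order prime to $\nu$.
\item For each prime $\ell \mid \nu$, the sheaf $A[\ell]$ is irreducible on
$U_{\Fb}$.
\item At some $z_0 \in Z$, the reduction of $A$ is multiplicative with toric
part of dimension $1$. That is, it is semistable of toric rank $1$.
\end{enumerate}
\end{hypotheses}

\begin{theorem}\label{thm:main}
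For every finite $\Lambda$-module $H$,
\[
\lim_{j \to \infty}\ \limsup_{\substack{n \to \infty\\ n \text{ even}}}\
\Prob\big(\Sel_\nu(A_\chi) \simeq H : \chi \in \QT^n(\F_{q^j})\big)
= \Prob\big(\bklpr \simeq H\big),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{theorem}

Theorem~\ref{thm:main} is proven in \S\ref{ss:main-proof}. It is
\cite[Theorem 1.1.2]{EL}, except that there every prime $\ell \mid \nu$ must
also satisfy $\ell > 2r+1$.

We deduce it from a computation of moments with prescribed behavior along $Z$.
A \emph{local type} over $k$ is a $\{\pm1\}$-torsor $\varepsilon$ on $Z_k$. Up
to isomorphism, it is a sign $\varepsilon(z)$ for each closed point $z$ of
$Z_k$, with $+1$ meaning split. Let $\QT^n_\varepsilon(k)$ consist of those
$\chi$ with $\chi|_Z \simeq \varepsilon$.

\begin{theorem}\label{thm:moments}
For every finite $\Lambda$-module $H$ there is a constant $c = c(A,\nu,H)$ such
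that, for $\#k > c$, for even $n > c$, and for every local type $\varepsilon$,
\[
\left| \frac{\sum_{\chi \in \QT^n_\varepsilon(k)} \#\Surj(\Sel_\nu(A_\chi),H)}
{\#\QT^n_\varepsilon(k)} - \#\Sym^2 H \right| \le \frac{c}{\sqrt{\#k}}.
\]
\end{theorem}

Theorem~\ref{thm:moments} is proven in \S\ref{ss:counting}.

\begin{remark}
Summing over $\varepsilon$ gives the first assertion of
\cite[Theorem 1.1.6]{EL}. The minimalist theorem of \cite{EL} also follows, see
Remark~\ref{rem:minimalist}. We do not reprove the second assertion of
\cite[Theorem 1.1.6]{EL}, that the moments converge in $n$ for fixed $k$. It
plays no part in Theorem~\ref{thm:main}.
\end{remark}

\subsection{Overview of the proof}

The outer layer of the argument is that of \cite{EVW} and \cite{EL}. The
$H$-moment counts $k$-points on a finite \'etale cover $X^n_H$ of the space of
configurations of $n$ points in $U$. By the trace formula, it is enough to show
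that the $i$th Betti number of $X^n_H$ is at most $c^{i+1}$, uniformly in $n$,
and that $X^n_H$ has $\#\Sym^2H$ geometric components, all defined over $k$.
Following \cite{EL}, we lift the sheaf $A[\nu]$ to characteristic $0$ and view
Selmer elements as branched covers with affine monodromy. Finally, the moments
determine the distribution once the parity of the rank is fixed.

\subsection{Summary of the main simplifications}

\subsubsection{Framing along the bad places}
We parameterize twists $\chi$ together with an isomorphism
$\chi|_Z \simeq \varepsilon$. The parameter space is then a scheme. The root
number, and with it the parity of the Selmer rank, is constant on its
$k$-points. So we need neither the rank double cover of \cite[\S8]{EL} nor
stability for coefficients more general than Hurwitz spaces.

\subsubsection{Counting components without big monodromy}
In \cite[\S7, \S9]{EL}, components are counted using middle convolution
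\cite{Katz}, Hall's criterion \cite{Hall}, a passage from prime to composite
$\nu$, and the statistics of fixed spaces in finite orthogonal groups. With the
framing, handles and punctures look alike, and adding pairs of branch points
makes any cover trivial outside a disc. This bounds the number of components by
the order of the coinvariants of $\wedge^2(A[\nu] \otimes H)$, which is
$\#\Sym^2H$. The cup product gives the matching lower bound and the field of
definition. Nothing here requires $\ell$ to be large or $\nu$ to be prime.

\subsubsection{Reducing to the disc}
The trace formula needs only a bound on Betti numbers. Such a bound passes
directly from a disc to any surface with boundary, by stratifying according to
the number of branch points on a system of arcs. For the disc and our particular
groups, we prove the bound from scratch in about a page.

\subsubsection{Avoiding compactifications}
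Ordered configuration space is a tower of punctured curves. So the comparison of
characteristics follows from the case of curves, which replaces
\cite[Appendix B]{EL}.

\subsection{Past work}

Homological stability entered this subject with the work of Ellenberg, Venkatesh
and Westerland \cite{EVW}. Since \cite{EL} appeared, Landesman and Levy
\cite{LLa,LLb} have computed the stable homology of Hurwitz spaces and their
modules. They obtain the exact $H$-moment of the full twist family over any
constant field that is large in terms of $H$. That result is deeper than what we
need, and it does not by itself give Theorem~\ref{thm:main}, because moments do
not detect parity. Ellenberg and Shusterman \cite{ES} prove vanishing theorems
for surface braid groups, and Ma \cite{Ma} obtains far better stable ranges for
the disc than the one below.

Several steps of our proof adapt known ideas. The results of \S\ref{ss:disc} are
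not new, and are included to keep the proof complete. Lemma~\ref{lem:ring} is a
case of \cite[Lemma 3.5]{EVW}, as sharpened in \cite[Proposition A.3.1]{EL}. The
induction on the cone of the stabilization map follows Randal-Williams \cite{RW}
and \cite[\S3]{LLa}, and the use of a free model for the chains goes back to
\cite{ETW} and appears in \cite{Ma}. Cell structures related to our
stratification occur in \cite{Hoang}, \cite{BS} and \cite[\S4.3]{EL}. The count
of components is a version, for a local system of groups, of the Conway--Parker
method \cite{FV,Wood21}; see \cite{DT,Sam,Lonne} for constant groups in higher
genus. Root numbers are used in \cite[\S10.2]{EL} to shorten the case of prime
$\nu$. The last step is a variant of \cite[Theorem 4.1]{NW}, proven with an
infinite product as in \cite{HB}; see also \cite{Wood22}.

\subsection{Outline}

Section~\ref{s:background} reviews the BKLPR distribution and two facts about
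tame sheaves. Sections~\ref{s:betti} and~\ref{s:components} are purely
topological: they bound the Betti numbers and the number of components of framed
Hurwitz spaces. Section~\ref{s:selmer} constructs $X^n_H$ and relates it to
Selmer groups. We compute the moments in Section~\ref{s:moments} and the
distribution in Section~\ref{s:distribution}.

\subsection{Notation}

The letter $\ell$ always denotes a prime dividing $\nu$. For a finite
$\Lambda$-module $N$, put $N^\vee := \Hom(N,\Lambda)$ and
$d_\ell(N) := \dim_{\F_\ell} N[\ell]$. Recall that for finite $\Lambda$-modules,
flat, projective and injective all mean the same thing. We write $\Conf^n$ for
the unordered configuration space and $B_n$ for the braid group.

\section{Background}\label{s:background}

We recall the BKLPR distribution and find its moments in \S\ref{ss:bklpr}. In
\S\ref{ss:tame} we explain how to pass between $\Fb$ and $\CC$.

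\subsection{The BKLPR distribution and its moments}\label{ss:bklpr}

\begin{definition}\label{def:bklpr}
Let $N_m$ be the cokernel of a uniformly random alternating $m \times m$ matrix
over $\Lambda$. For $i \in \{0,1\}$, let $\pbklpr{i}$ be the limiting
distribution of $N_m$ as $m \to \infty$ with $m \equiv i \bmod 2$. Let $\bklpr$
be the average of these two distributions.
\end{definition}

This agrees with \cite[Theorem 1.10 and \S5.7]{BKLPR} and \cite[\S2.2]{EL}.
Indeed, a Haar random alternating matrix over $\Z_\ell$ of size $m \equiv i$
almost surely has cokernel $\Z_\ell^i \oplus T$ with $T$ finite, and
$T/\nu T \simeq T[\nu]$. Since alternating matrices over a field have even rank,
$d_\ell(N_m) \equiv m \bmod 2$ for all $\ell$.

\begin{lemma}\label{lem:bklpr-moments}
For every finite $\Lambda$-module $H$, we have
$\mathbb E\,\#\Surj(N_m,H) \to \#\Sym^2H$ as $m \to \infty$.
\end{lemma}

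\begin{proof}
We may assume $\nu$ is a prime power. There are $(1+o(1))(\#H)^m$ surjections
$\phi: \Lambda^m \to H$. A change of basis preserves the uniform measure on
alternating matrices $\Theta$, and turns a given $\phi$ into the projection onto
$\bigoplus_{t=1}^m \Z/\nu_t\Z$, with $\nu_1 \ge \dots \ge \nu_m \ge 1$. Then
$\phi\Theta = 0$ if and only if $\nu_t \mid \Theta_{tt'}$ for all $t<t'$. This
has probability $\prod_t \nu_t^{\,t-m} = (\#H)^{-m}\,\#\Sym^2H$.
\end{proof}

\subsection{Background on tame sheaves}\label{ss:tame}

Let $\cO$ be the ring of Witt vectors of $\Fb$, and fix an embedding
$\cO \subset \CC$. We use two classical theorems.

\begin{theorem}[Deligne, see {\cite[Corollaire 2.1.2]{Lau81}}]\label{thm:lisse}
Let $S$ be an excellent noetherian scheme, and let $f: Y \to S$ be the complement
of a finite \'etale divisor in a smooth proper curve over $S$. Let $L$ be a lisse
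sheaf of $\Lambda$-modules or $\Q_\ell$-vector spaces on $Y$, with $\nu$
invertible on $S$. If $L$ is tame on every geometric fiber, then the sheaves
$R^if_!L$ are lisse.
\end{theorem}

By Abhyankar's lemma, the tameness is automatic if $S$ is regular with generic
points of characteristic $0$ \cite[XIII, 2.3 and \S5]{SGA1}.

\begin{theorem}[Grothendieck {\cite[III \S7, XIII \S2]{SGA1}}, see also
{\cite[Corollary 3.1.3]{Wewers}}]\label{thm:lift}
The pair $(C,Z)_{\Fb}$ lifts to a smooth proper curve over $\cO$ with a finite
\'etale divisor. Let $U_\cO$ be the complement of the divisor. Restriction is an
equivalence from tame finite \'etale covers of $U_\cO$ to those of $U_{\Fb}$, and
connected covers remain connected over $\CC$.
\end{theorem}

\begin{lemma}\label{lem:comparison}
If $X \to \Conf^n(U_\cO)$ is finite \'etale, then
$\dim H^i_c(X_{\Fb},\Q_\ell) = \dim H^i_c(X(\CC),\Q)$ for all $i$.
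\end{lemma}

\begin{proof}
Let $X'$ be the pullback of $X$ to the ordered configuration space. Forgetting
one point at a time exhibits that space as a tower of $n$ maps as in
Theorem~\ref{thm:lisse}, each with base smooth over $\cO$. Push $\Q_\ell$ from
$X'$ down the tower. By the Leray spectral sequence, the compactly supported
cohomology sheaves of $X'$ on $\operatorname{Spec}\cO$ are lisse, hence constant.
Now take $S_n$-invariants.
\end{proof}

\section{Bounding the homology of Hurwitz spaces}\label{s:betti}

We bound the Betti numbers of Hurwitz spaces of a disc in \S\ref{ss:disc}, and
deduce a bound for all surfaces with boundary in \S\ref{ss:surface}.

\begin{notation}
In this section and the next, $M$ is a finite abelian group of odd order,
possibly $0$, and $G := M \rtimes \{\pm1\}$. For $a \in M$, the
\emph{reflection} $\rho_a := (2a,-1) \in G$ acts on $M$ by $b \mapsto 2a-b$.
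Reflections generate $G$. We write elements of $M^n$ as words
$[a_1]\cdots[a_n]$, and call $\rho_{a_1}\cdots\rho_{a_n}$ the \emph{product} of
the word. The standard generators of $B_n$ act on adjacent letters, on the right,
by the Hurwitz move
\begin{equation}\label{eq:move}
[a][b] \mapsto [2a-b][a].
\end{equation}
\end{notation}

We will use the following observation twice. A word of length greater than
$2\#M$ contains some letter $a$ three times, and \eqref{eq:move} lets us carry
these three letters to the right end. So:
\begin{equation}\label{eq:pigeon}
\text{a word of length $>2\#M$ can be braided to $t\,[a]^2$, with $a$ a letter
of $t$.}
\end{equation}

\subsection{The case of a disc}\label{ss:disc}

We use the standard free resolution for $B_n$
\cite{Sal,DCS,Squier}; see \cite[Theorem 5.15]{Paris}. It shows that
$H_*(B_n,\Q[M^n])$ is the homology of the complex
$\cS_n := \bigoplus_{I \subset \{1,\dots,n-1\}} \Q[M^n]\,\mathbf e_I$, where
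$\mathbf e_I$ has degree $\#I$ and
\[
d(v\,\mathbf e_I) = \sum_{s \in I} (-1)^{\#\{s' \in I\,:\,s'<s\}}
\sum_{\sigma} \operatorname{sgn}(\sigma)\,(v\tilde\sigma)\,\mathbf e_{I-\{s\}}.
\]
Here $S_I \subset S_n$ is generated by the transpositions $(s,s+1)$ for
$s \in I$, the permutation $\sigma$ runs over the shortest representatives of
$S_I/S_{I-\{s\}}$, and $\tilde\sigma$ is the positive braid given by a reduced
expression for $\sigma$.

The set $I$ divides a word into blocks, with positions $s$ and $s+1$ in the same
block when $s \in I$. So concatenation makes $\cS := \bigoplus_n \cS_n$ the
tensor algebra on $\bigoplus_{m \ge 1}E_m$, where $E_m \simeq \Q[M^m]$ is spanned
by the single blocks of length $m$ and lies in degree $m-1$. The differential is
a derivation which splits one block into two. The ring $R := H_0(\cS)$ is graded
by length, and has as a basis the words modulo \eqref{eq:move}. Put
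\[
u := \sum_{a \in M}[a]^2 \in \cS_2, \quad \text{in degree } 0.
\]

\begin{lemma}\label{lem:ring}
Each $[a]^2$ is central in $H_*(\cS)$, and $R_n = uR_{n-2}$ for $n > 2\#M$.
\end{lemma}

\begin{proof}
The braid carrying the first two strands across the other $n$ sends $[a]^2w$ to
$w[a]^2$, because $\rho_a^2=1$. It also conjugates the copy of $B_n$ on the last
$n$ strands to the copy on the first $n$. Inner automorphisms act trivially on
group homology, so $[a]^2$ is central.

For a nonempty word $w$, let $\langle w\rangle \subset M$ be the smallest coset
of a subgroup containing its letters. This is unchanged by \eqref{eq:move}. In
$R$ we have $[a][b]^2 = [2a-b]^2[a]$. As squares are central, it follows that
$t[b]^2 = t[\rho_ab]^2$ for every letter $a$ of $t$. Now $\rho_a\rho_{a'}$ is
translation by $2(a-a')$ and $\#M$ is odd. Hence $t[b]^2$ is independent of
$b \in \langle t\rangle$.

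Given $w$ of length $n>2\#M$, write $w = t[a]^2$ as in \eqref{eq:pigeon}. Then
$\langle t\rangle = \langle w\rangle$ and
\[
ut = \#\langle w\rangle \cdot w + \sum_{b \notin \langle w\rangle} t[b]^2 .
\]
Each word in the last sum spans a larger coset than $w$ does. So
$w \in uR_{n-2}$, by descending induction on $\#\langle w\rangle$.
\end{proof}

\begin{proposition}\label{prop:disc}
Let $L := 2\#M+5$ and $c_0 := (2\#M)^L$. Then
$\dim H_i(B_n,\Q[M^n]) \le c_0^{\,i+1}$ for all $i$ and $n$.
\end{proposition}

\begin{proof}
Let $N := \cS/u\cS$. A tensor algebra has no zero divisors, so
$0 \to \cS \xrightarrow{u\cdot} \cS \to N \to 0$ is an exact sequence of right
differential graded $\cS$-modules. Thus the right $R$-module $H_i(N)$ is an
extension of $\ker(u \mid H_{i-1}(\cS))$ by $H_i(\cS)/uH_i(\cS)$. Since $u$ is
central in $H_*(\cS)$, we get $H_i(N)u^2=0$. By Lemma~\ref{lem:ring},
$R_{L-2} \subset u^2R$, so
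\begin{equation}\label{eq:killed}
H_i(N)\,R_{L-2}=0.
\end{equation}

We claim that $H_i(N_n)=0$ for $n \ge L(i+1)$, and argue by induction on $i$. For
$n>2$, filter $N_n$ by the length $m$ of the last block. The graded pieces are
the complexes $N_{n-m}\otimes E_m$, and the piece with $m=1$ is a subcomplex. The
$m$th piece has $i$th homology $H_{i-m+1}(N_{n-m})\otimes E_m$. If $n>Li+2$ and
$m \ge 2$, this vanishes by induction, since $n-m \ge L(i-m+2)$. Therefore
\[
H_i(N_n) = H_i(N_{n-1})\,R_1 \qquad \text{for } n>Li+2.
\]
When $n \ge L(i+1)$, we can apply this $L-2$ times. The claim then follows from
\eqref{eq:killed}.

So $u: H_i(\cS_{n-2}) \to H_i(\cS_n)$ is surjective for $n \ge L(i+1)$. For
smaller $n$, we simply use $\dim\cS_n \le (2\#M)^n \le c_0^{\,i+1}$.
\end{proof}

\subsection{An exponential bound for framed Hurwitz spaces}\label{ss:surface}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and
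interior $\Sigma^\circ$. Let $\cM$ be a local system of abelian groups on
$\Sigma$ with fiber $M$.

\begin{definition}\label{def:framed}
A \emph{framed cover} branched at a finite set $D \subset \Sigma^\circ$ consists
of
\begin{enumerate}
\item a $\{\pm1\}$-torsor $\chi$ on $\Sigma-D$, with monodromy $-1$ around each
point of $D$;
\item a torsor $P \to \Sigma-D$ under the twist $\cM_\chi$ of $\cM$ by $\chi$;
\item sections of $\chi$ and of $P$ over $\partial\Sigma$.
\end{enumerate}
Equivalently, it is a torsor on $\Sigma-D$ under $\cM \rtimes\{\pm1\}$, with a
section over $\partial\Sigma$, whose local monodromies along $D$ are reflections.
Isomorphism classes of framed covers form a finite covering space
$\Hur^n \to \Conf^n(\Sigma^\circ)$. Let $\CHur^n \subset \Hur^n$ be the union of
the components on which the total space of $P$ is connected.
\end{definition}

\begin{notation}\label{not:arcs}
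Fix disjoint arcs $\alpha_1,\dots,\alpha_e$, with endpoints on $\partial\Sigma$,
whose complement in $\Sigma^\circ$ is an open disc $\Delta$. Trivialize $\cM$ on
$\Delta$ and on each arc. A framed cover branched at $D$ then amounts to the
following data.
\begin{enumerate}
\item For each arc $\alpha_s$, a holonomy $h_s \in G$, and a reflection for each
branch point on $\alpha_s$. The holonomy compares the framings at the two ends of
$\alpha_s$, along a path passing to the left of its branch points.
\item A word, listing the reflections around the branch points in $\Delta$.
\end{enumerate}
The data (1) describe the cover near $\partial\Sigma \cup \bigcup_s\alpha_s$. The
only constraint is that the product of the word must equal the monodromy around
the edge of $\Delta$, which is determined by (1). Braiding the points in $\Delta$
fixes (1) and acts on (2) by \eqref{eq:move}.
\end{notation}

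\begin{theorem}\label{thm:betti}
There is a constant $c_1$, depending only on $\Sigma$ and $\#M$, such that
$\dim H_i(\Hur^n,\Q) \le c_1^{\,i+1}$ for all $i$ and $n$.
\end{theorem}

\begin{proof}
Stratify $\Conf^n(\Sigma^\circ)$ by the number of points on each arc. There are
at most $e^m$ strata with a total of $m$ points on the arcs, and each is
homeomorphic to $\mathbb R^m \times \Conf^{n-m}(\Delta)$. By
Notation~\ref{not:arcs}, the restriction of $\Hur^n$ to such a stratum
corresponds to a $B_{n-m}$-stable subset of $(\#G)^e(\#M)^m$ copies of $M^{n-m}$.
This restriction is an oriented manifold of dimension $2n-m$, so its
$H_c^{2n-i}$ is its $H_{i-m}$. Recall that $\Conf^{n-m}(\Delta)$ is a
$K(B_{n-m},1)$, and that compactly supported Betti numbers are subadditive in
stratifications. Proposition~\ref{prop:disc} now gives
\[
\dim H_i(\Hur^n,\Q) = \dim H_c^{2n-i}(\Hur^n,\Q)
\le (\#G)^e\sum_{m=0}^i (e\,\#M)^m\,c_0^{\,i-m+1}.
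\]
We may take $c_1 = (\#G)^e(e\,\#M+c_0)$.
\end{proof}

\section{Counting the components of Hurwitz spaces}\label{s:components}

In this section we bound the number of components of $\CHur^n$. We compute a
small group in \S\ref{ss:group}, and show in \S\ref{ss:stable} that it surjects
onto the set of components for large $n$.

\subsection{A lemma from combinatorial group theory}\label{ss:group}

Let $\Gamma$ be the group with generators $[a]$, for $a \in M$, and relations
\[
[a][b]=[2a-b][a], \qquad [a]^2=1.
\]
Let $J$ be the kernel of the map $\Gamma \to G$ sending $[a]$ to $\rho_a$.

\begin{lemma}\label{lem:group}
The subgroup $J$ is central, and there is an
$\operatorname{Aut}(M)$-equivariant surjection $\wedge^2M \to J$.
\end{lemma}

\begin{proof}
Conjugation permutes the generators of $\Gamma$ through the action of $G$ on $M$,
so $J$ is central. The words of even length therefore form a central extension
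$\Gamma^+$ of $M$ by $J$. Its commutator pairing is an equivariant map
$\wedge^2M \to J$ with image $[\Gamma^+,\Gamma^+]$.

The group $\Gamma^+$ is generated by the elements $t_a := [a][0]$, which satisfy
$t_0=1$ and $t_at_b^{-1}t_a = t_{2a-b}$. In the abelianization, written
additively, this gives $t_{2a}=2t_a$ and then $t_{2a-b}=t_{2a}-t_b$. Since $\#M$
is odd, $a \mapsto t_a$ is a homomorphism from $M$ onto the abelianization. So
$[\Gamma^+,\Gamma^+]$ has index at most $\#M$, and must equal $J$.
\end{proof}

\subsection{The stable set of components}\label{ss:stable}

\begin{theorem}\label{thm:components}
For all sufficiently large even $n$, the number of components of $\CHur^n$ is at
most the order of the group of coinvariants $(\wedge^2M)_{\pi_1(\Sigma)}$.
\end{theorem}

\begin{proof}
Let $O_n$ be the finite set of components of $\CHur^n$.

\emph{Step 1: stabilization.} Given a framed cover, choose an embedded interval,
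or slit, in $\Sigma^\circ-D$, and a sheet $a$ of $P$ above it. Cut along the
slit. Reglue $\chi$ by $-1$, and reglue $P$ by the reflection about $a$. The
result is a framed cover with two more branch points, at the ends of the slit.
The monodromy group of $P$ can only grow. We may shrink the slit and slide it
along any path in $\Sigma^\circ-D$, transporting $a$ with it. So if $P$ is
connected, the component of the new cover depends neither on the slit nor on $a$.
This defines a map $O_n \to O_{n+2}$.

In terms of Notation~\ref{not:arcs}, a slit inside $\Delta$ can insert any square
$[a]^2$ anywhere in the word. A short slit crossing $\alpha_s$ can multiply $h_s$
by any reflection, leaving the other holonomies alone.

The map $O_n \to O_{n+2}$ is surjective once $n+2>2\#M$. Indeed, move all branch
points into $\Delta$ and put the word in the form \eqref{eq:pigeon}. Deleting
$[a]^2$ changes neither the product of the word nor the monodromy group of $P$.
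A sequence of surjections of finite sets is eventually bijective. So it suffices
to bound the size of $O := \varinjlim_{n \text{ even}} O_n$.

\emph{Step 2: reduction to a disc.} Reflections generate $G$. So, by adding slits
across the arcs, we can represent any element of $O$ by a cover with
$D \subset \Delta$ and all $h_s=1$. The framing of such a cover extends over the
arcs, and the cover is described by a word with product $1$.

Let $w_0 := \prod_{a \in M}[a]^2$, in some fixed order. For a word $w$ with
product $1$, let $\theta(w) \in O$ be the class of the cover with all $h_s=1$ and
word $w_0w$. The factor $w_0$ ensures that $P$ is connected. By Step 1,
$\theta(w)$ is unchanged by the move \eqref{eq:move} and by inserting or deleting
a square. So it depends only on the image of $w$ in $\Gamma$, and we obtain a
surjection $\theta: J \to O$.

\emph{Step 3: moving around the surface.} Let $w$ and $w'$ be words with product
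$1$. The cover defining $\theta(ww')$ is obtained from the trivial torsor by
altering it inside two small disjoint discs, which carry the words $w_0w$ and
$w'$. Drag the second disc around a loop $\gamma \in \pi_1(\Sigma)$ avoiding the
first. The torsor stays trivial outside the two discs, while the letters of $w'$
undergo parallel transport in $\cM$. Hence
$\theta(ww') = \theta(w\cdot\gamma w')$ for all $w,w' \in J$. Thus $\theta$
factors through $J_{\pi_1(\Sigma)}$, and Lemma~\ref{lem:group} finishes the
proof.
\end{proof}

\section{The Selmer cover and its basic properties}\label{s:selmer}

We define the space of framed twists and its cover $X^n_H$ in
\S\ref{ss:definition}, and study their fibers in \S\ref{ss:properties}. In
\S\ref{ss:points} and \S\ref{ss:parity} we relate them to Selmer groups. From now
on $n>0$ is even and $H$ is a finite $\Lambda$-module.

\subsection{Definition of the Selmer cover}\label{ss:definition}

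\begin{notation}\label{not:bases}
Put $F := A[\nu]$, with its perfect alternating Weil pairing
$F\otimes F \to \mu_\nu$. We make the constructions below over two bases. The
first is a finite extension $k/\F_q$, with any local type $\varepsilon$. The
second is $\cO$, with $\varepsilon$ trivial, and with $C$, $Z$, $F$ and the
pairing lifted by Theorem~\ref{thm:lift}. Over $\Fb$ all these constructions
become isomorphic, whatever $k$ and $\varepsilon$ were.
\end{notation}

Let $T^n$ parameterize triples $(D,\chi,\tau)$, where $D \in \Conf^n(U)$, where
$\chi$ is a double cover of $C$ with branch divisor $D$, and where
$\tau: \chi|_Z \simeq \varepsilon$. As $Z$ is nonempty, triples have no
nontrivial automorphisms, so they form an \'etale sheaf over $\Conf^n(U)$. As $n$
is even, $\mathcal O_C(D)$ has a square root \'etale locally on $\Conf^n(U)$, so
this sheaf is locally nonempty. It is therefore a torsor under the finite \'etale
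group with geometric fiber $H^1_c(U,\Z/2\Z)$, which classifies \'etale double
covers of $C$ trivialized along $Z$. Thus $T^n$ is a scheme, finite \'etale over
$\Conf^n(U)$.

\begin{definition}\label{def:cover}
Let $f$ be the family of curves $U-D$ over $T^n$, and let $F_\chi$ be the twist
of $F$ by the universal $\chi$. It is tame on each fiber, so $W := R^1f_!F_\chi$
is lisse by Theorem~\ref{thm:lisse}. The cup product and the Weil pairing give a
symmetric pairing $W\otimes W \to R^2f_!\mu_\nu = \Lambda$. Let $V$ be the
quotient of $W$ by the radical of this pairing.

Call an element of a stalk of $V\otimes H$ \emph{primitive} if it does not come
from $V\otimes H'$ for any proper submodule $H' \subset H$. Let $X^n_H \to T^n$
be the finite \'etale cover formed by the primitive elements. In particular
$X^n_0=T^n$. The pairing defines a morphism to a constant scheme,
\begin{equation}\label{eq:Q}
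Q: X^n_H \to \Sym^2H, \qquad
\sum_s v_s\otimes h_s \mapsto \sum_{s,s'}\langle v_s,v_{s'}\rangle\,h_sh_{s'}.
\end{equation}
\end{definition}

\subsection{Basic properties}\label{ss:properties}

When a geometric point is understood, we use the same letters for sheaves and for
their stalks. Write $\iota: U-D \to C$ for the inclusion and $I_z$ for the
inertia group at $z \in Z(\Fb)$. By Hypotheses~\ref{hyp}(b), $F^{I_z}$ is the
$\nu$-torsion of the identity component of the N\'eron fiber at $z$. So it is a
free $\Lambda$-module, which has rank $2r-1$ if $z$ lies over $z_0$.

\begin{lemma}\label{lem:stalks}
The following hold at every geometric point of $T^n$.
\begin{enumerate}
\item We have $W\otimes H = H^1_c(U-D,F_\chi\otimes H)$.
\item The module $V$ is $H^1(C,\iota_*F_\chi)$. It is projective, of rank at
least $2r(n-2)$ at each $\ell$, and its pairing is perfect.
\item The image of $W\otimes H$ in $H^1(U-D,F_\chi\otimes H)$ is $V\otimes H$.
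\end{enumerate}
\end{lemma}

\begin{proof}
The curve $U-D$ is affine, and inertia at a point of $D$ acts on $F_\chi$ by
$-1$. So the cohomology of $F_\chi\otimes H$, with or without compact supports,
is concentrated in degree $1$. Both $H^1_c$ and $H^1$ are therefore exact
functors of $H$, and each is the tensor product of $H$ with a projective module.
For $H^1_c$ this module is $W$, which proves (1). For $H^1$ it is $W^\vee$, by
Poincar\'e duality. Hence $V$ is the image of $H^1_c(U-D,F_\chi)$ in
$H^1(U-D,F_\chi)$, which is $H^1(C,\iota_*F_\chi)$. Its pairing is perfect by
construction.

Since $V$ is lisse, we may check the rest of (2) over $\Fb$. There we have an
exact sequence
\[
0 \to \bigoplus_{z \in Z(\Fb)} F^{I_z} \to W \to V \to 0.
\]
It splits because its first term is free, hence injective. By the Euler
characteristic formula for tame sheaves, $W$ has rank $2r(2g-2+n+\deg Z)$, where
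$g$ is the genus of $C$. This gives (2). Finally, $V$ is injective, so
$V \subset W^\vee$ is a direct summand, which gives (3).
\end{proof}

The next lemma is all we need to know about monodromy. Let
$\pi \subset \operatorname{Aut}(F)$ be the image of $\pi_1(U_{\Fb})$. By
Theorem~\ref{thm:lift}, it is also the image of $\pi_1(U(\CC))$.

\begin{lemma}\label{lem:schur}
Every $\pi$-submodule of $F\otimes H$ is $F\otimes H'$ for a submodule
$H' \subset H$. Moreover $(\wedge^2(F\otimes H))_\pi \simeq \Sym^2H$.
\end{lemma}

\begin{proof}
By Hypotheses~\ref{hyp}(c), $\End_\pi(F/\ell F)$ is a finite field. It acts on
the quotient of $F/\ell F$ by its inertia invariants at a point over $z_0$. This
quotient is a line, so the field is $\F_\ell$. By the density theorem $\pi$ spans
$\End(F/\ell F)$, and then by Nakayama's lemma it spans $\End_\Lambda(F)$. As the
latter is a matrix algebra over $\Lambda$, the first claim follows.

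It also follows that $\End_\pi(F)=\Lambda$. Since $F \simeq F^\vee$, this module
is dual to $(F\otimes F)_\pi$. So the Weil pairing is an isomorphism
$(F\otimes F)_\pi \simeq \Lambda$. Hence
$((F\otimes H)^{\otimes2})_\pi \simeq H\otimes H$. Because the pairing is
alternating, exchanging the factors on the left corresponds to minus the exchange
on the right. As $2$ is invertible, the second claim follows.
\end{proof}

\subsection{Connecting points of the Selmer cover and Selmer groups}
\label{ss:points}

Fix $x=(D,\chi,\tau) \in T^n(k)$. Let $K$ be the function field of $C_k$, and let
$\Frob$ be the geometric Frobenius acting on the stalk $V$ at $x$. The first
assertion below is well known, compare \cite[Proposition 5.4]{Ces}.

\begin{lemma}\label{lem:selmer}
We have $\Sel_\nu(A_\chi) \simeq V^{\Frob}$. The number of points of $X^n_H(k)$
above $x$ is $\#\Surj(\Sel_\nu(A_\chi),H)$.
\end{lemma}

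\begin{proof}
We claim that, at each place $v$, the image of $A_\chi(K_v)/\nu$ in
$H^1(K_v,F_\chi)$ is the unramified subgroup. If $v \in D$, inertia acts through
$-1$ and $H^1(K_v,F_\chi)=0$. Otherwise $A_\chi \simeq A$ over
$K_v^{\mathrm{nr}}$, and $A(K_v^{\mathrm{nr}})$ is $\nu$-divisible by
Hypotheses~\ref{hyp}(b) and Hensel's lemma. So the image is contained in the
unramified subgroup, which has order $\#A_\chi(K_v)[\nu]$. The image has this
order too, since $A_\chi(K_v)$ has a pro-$p$ subgroup of finite index, where
$p=\operatorname{char}k$. This proves the claim.

The everywhere unramified classes form $H^1(C_k,\iota_*F_\chi)$. Since
$\iota_*F_\chi$ has no nonzero geometric sections, the Hochschild--Serre spectral
sequence identifies this group with $V^{\Frob}$. Finally,
$V\otimes H = \Hom(H^\vee,V)$, and the primitive elements are the injections. So
the $k$-points above $x$ are the injections $H^\vee \to \Sel_\nu(A_\chi)$. By
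duality, these are as numerous as the surjections $\Sel_\nu(A_\chi) \to H$.
\end{proof}

\subsection{The local type determines the parity}\label{ss:parity}

Let $\omega(A_K)$ be the root number of $A$ over $K$, and let $a_v$ be its
conductor exponent at $v$.

\begin{lemma}\label{lem:parity}
For every $\chi \in \QT^n_\varepsilon(k)$ and every $\ell \mid \nu$,
\begin{equation}\label{eq:sign}
(-1)^{d_\ell(\Sel_\nu(A_\chi))} = \omega(A_K)\prod_{z \in Z_k}\varepsilon(z)^{a_z}.
\end{equation}
\end{lemma}

\begin{proof}
We show that both sides equal the root number $\omega(A_\chi)$.

Hypotheses~\ref{hyp} remain true with $\ell^b$ in place of $\nu$, since wild
inertia is a pro-$p$ group. By Lemma~\ref{lem:stalks}(2) and (3), the
corresponding modules $V$ are free over $\Z/\ell^b\Z$ and compatible under
reduction. Their inverse limit $V_\ell$ is thus a lattice in
$H^1(C_{\Fb},\iota_*T_\ell A_\chi\otimes\Q_\ell)$ on which $\Frob$ acts
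orthogonally, and $V_\ell/\ell V_\ell \simeq V/\ell V \simeq V[\ell]$.
Grothendieck's formula reads
$L(A_\chi,s)=\det(1-(\#k)^{1-s}\Frob \mid V_\ell)$. So the sign of the functional
equation is $\omega(A_\chi)=\det(-\Frob\mid V_\ell)$. An orthogonal
transformation $\gamma$, over a field of characteristic not $2$, satisfies
\begin{equation}\label{eq:det}
\det(-\gamma)=(-1)^{\dim\ker(\gamma-1)},
\end{equation}
see \cite[p.~160]{Taylor}. Apply this to $V_\ell/\ell V_\ell$. By
Lemma~\ref{lem:selmer}, the left side of \eqref{eq:sign} is $\omega(A_\chi)$.

The equality with the right side is the usual formula for a twist of coprime
conductor (compare \cite{Bisatt}), whose proof we recall. The root number is the
product of the local root numbers \cite[\S9]{Del73}. At each place, either $\chi$
or $A$ is unramified, so the formula for unramified twists
\cite[\S11]{Rohrlich} applies. If $v \notin D$, twisting multiplies the local
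root number by $\chi_v(\varpi_v)^{a_v}$, for $\varpi_v$ a uniformizer. If
$v \in D$, twisting multiplies it by the $2r$th power of the root number of
$\chi_v$, which is $\chi_v(-1)^r$. Finally,
$\prod_{v \in D}\chi_v(-1)=\prod_v\chi_v(-1)=1$ by reciprocity.
\end{proof}

\section{Computing the moments}\label{s:moments}

We now apply the topological results to $X^n_H$ in \S\ref{ss:geometry}, and count
its points in \S\ref{ss:counting}.

\subsection{Betti numbers and components of the Selmer cover}\label{ss:geometry}

\begin{proposition}\label{prop:geometry}
There is a constant $c_1$, independent of $k$, $\varepsilon$, $i$ and $n$, such
that
\[
\dim H_c^{2n-i}\big((X^n_H)_{\Fb},\Q_\ell\big) \le c_1^{\,i+1}.
\]
For $n$ sufficiently large, independently of $k$ and $\varepsilon$, every fiber
of the map $Q$ in \eqref{eq:Q} is nonempty and geometrically connected.
\end{proposition}

\begin{proof}
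The independence of $k$ and $\varepsilon$ is automatic, by
Notation~\ref{not:bases}. By Lemma~\ref{lem:comparison}, we can compute the Betti
numbers, and so the number of components, on $X^n_H(\CC)$.

Let $\Sigma$ be the surface obtained from $C(\CC)$ by replacing each point of $Z$
with a boundary circle, and let $\cM := F\otimes H$. A point of $T^n(\CC)$ is a
torsor $\chi$ as in Definition~\ref{def:framed}, with a section over
$\partial\Sigma$. The local system $\cM_\chi$ has no cohomology on a punctured
disc around a point of $D$. So Lemma~\ref{lem:stalks}(1) gives
\[
W\otimes H = H^1_c(U(\CC)-D,\cM_\chi) = H^1(\Sigma-D,\partial\Sigma;\cM_\chi),
\]
compatibly with motions of $D$. The last group classifies $\cM_\chi$-torsors $P$
with a section over $\partial\Sigma$. Thus the total space of $W\otimes H$ over
$T^n(\CC)$ is $\Hur^n$. Let $Y \subset \Hur^n$ be the preimage of $X^n_H(\CC)$.
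It is a union of components, and $Y \to X^n_H(\CC)$ is a surjective finite
covering. The bound on Betti numbers follows from Theorem~\ref{thm:betti}, by
transfer and Poincar\'e duality.

We claim that $Y \subset \CHur^n$. Take a point of $Y$, and let $\Pi$ be the
monodromy group of $P$, a group of affine transformations of a fiber. Its linear
parts include every element of $\pi$ up to sign. So, by Lemma~\ref{lem:schur},
the translations in $\Pi$ form a subgroup $F\otimes H'$. Since $n>0$, the group
$\Pi$ contains a reflection $\rho_a$. For $\gamma \in \Pi$, the element
$\gamma\rho_a\gamma^{-1}\rho_a$ is translation by $2(\gamma a-a)$. Hence $\Pi$
fixes $a$ modulo $F\otimes H'$, which means that the class of $P$ dies in
$H^1(U-D,F_\chi\otimes H/H')$. By Lemma~\ref{lem:stalks}(3), its image in
$V\otimes H$ lies in $V\otimes H'$. That image is primitive, so $H'=H$. Thus
$\Pi$ is transitive and $P$ is connected, as claimed.

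By Theorem~\ref{thm:components} and Lemma~\ref{lem:schur}, $X^n_H$ has at most
$\#\Sym^2H$ geometric components for large $n$. So it only remains to show that
$Q$ is surjective. Let $h_1,\dots,h_m$ generate $H$. Over $\Z/\ell^b\Z$, a
perfect symmetric form of rank at least $3$ splits off a hyperbolic plane: it is
isotropic modulo $\ell$, and Hensel's lemma applies. So, for large $n$,
Lemma~\ref{lem:stalks}(2) provides $m$ mutually orthogonal hyperbolic pairs
$x_s,y_s \in V$. For any $h_1',\dots,h_m' \in H$, the element
$\sum_s(x_s\otimes h_s+y_s\otimes h_s')$ is primitive, and $Q$ sends it to
$2\sum_s h_sh_s'$. Every element of $\Sym^2H$ has this form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moments}}\label{ss:counting}

The scheme $X^n_H$ over $k$ is smooth of dimension $n$. For large $n$,
Proposition~\ref{prop:geometry} shows that it has $\#\Sym^2H$ geometric
components. Each is defined over $k$, because $Q$ is. So Frobenius has trace
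$\#\Sym^2H\cdot(\#k)^n$ on $H_c^{2n}$. By \cite{Del80}, its eigenvalues on
$H_c^{2n-i}$ have absolute value at most $(\#k)^{n-i/2}$. For $\#k \ge 4c_1^2$,
the Grothendieck--Lefschetz trace formula gives
\begin{equation}\label{eq:count}
\left|\frac{\#X^n_H(k)}{(\#k)^n}-\#\Sym^2H\right|
\le \sum_{i\ge1}c_1^{\,i+1}(\#k)^{-i/2} \le \frac{2c_1^2}{\sqrt{\#k}}.
\end{equation}
If $Z_k$ has $t$ closed points, then each $\chi \in \QT^n_\varepsilon(k)$
underlies exactly $2^{t-1}$ points of $T^n(k)$. By Lemma~\ref{lem:selmer}, the
average in Theorem~\ref{thm:moments} is therefore $\#X^n_H(k)/\#X^n_0(k)$. Apply
\eqref{eq:count} to $H$ and to $0$. \qed

\section{Determining the distribution from the moments}\label{s:distribution}

We show in \S\ref{ss:moment-problem} that moments and parity determine the
distribution, and finish the proof in \S\ref{ss:main-proof}.

\subsection{The moment problem with fixed parity}\label{ss:moment-problem}

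For $i \in \{0,1\}$, let $\mathcal N_i$ be the set of isomorphism classes of
finite $\Lambda$-modules $N$ with $d_\ell(N) \equiv i \bmod 2$ for all $\ell$.

\begin{proposition}\label{prop:moment-problem}
Let $(\mu_s)_{s \ge 1}$ be probability measures on $\mathcal N_i$ with
$\int\#\Surj(N,H)\,d\mu_s(N) \to \#\Sym^2H$ for every $H$. Then $\mu_s$ converges
pointwise to $\pbklpr{i}$.
\end{proposition}

\begin{proof}
Put $\phi_H(N) := \#\Hom(N,H)$. Then $\int\phi_H\,d\mu_s$ tends to
$m_H := \sum_{H' \subset H}\#\Sym^2H'$. Let $\mu$ be the pointwise limit of a
subsequence. The integrals of $\phi_{H\oplus\Lambda}(N)=\#N\cdot\phi_H(N)$ are
bounded, and there are finitely many $N$ of each order. So $\phi_H$ is uniformly
integrable, and $\int\phi_H\,d\mu=m_H$. We will show that these equations
determine the measure $\mu$ on $\mathcal N_i$. This suffices: all sequences as in
the statement then have the same limit, and Lemma~\ref{lem:bklpr-moments}
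supplies one whose limit is $\pbklpr{i}$.

Fix $N' \in \mathcal N_i$ and define
\[
\Phi(N) := \prod_{\ell\mid\nu}\ \prod_{b\ge1}
\big(1-\ell^{\,d_\ell(N)-d_\ell(N')-2b}\big).
\]
Then $\Phi(N') \neq 0$. By the parity condition, $\Phi$ vanishes at
$N \in \mathcal N_i$ as soon as $d_\ell(N)>d_\ell(N')$ for some $\ell$. So $\Phi$
has finite support in $\mathcal N_i$. The functions $\phi_H$ span an algebra
which contains the constants and separates points. Hence there is a finite linear
combination $\psi$ of them such that $\psi\Phi$ is the indicator function of
$N'$. Expand $\Phi$ using Euler's identity
\[
\prod_{b\ge1}(1-y\ell^{-2b})
= \sum_{m\ge0}\frac{(-y)^m}{(\ell^2-1)(\ell^4-1)\cdots(\ell^{2m}-1)},
\]
whose $m$th coefficient is $O(\ell^{-m^2})$. Since
$\ell^{\,m\,d_\ell(N)}=\phi_{(\Z/\ell\Z)^m}(N)$, this writes $\psi\Phi$ as a
series in the $\phi_H$ with coefficients independent of $\mu$.

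It remains to justify integrating term by term. For some integer $b_0$ we have
$|\psi(N)| \ll \prod_\ell\ell^{\,b_0d_\ell(N)}$. By the Gaussian binomial
theorem, for any integers $m_\ell \ge 0$,
\[
\int\prod_\ell\ell^{\,m_\ell d_\ell(N)}\,d\mu
= \prod_\ell\sum_{b=0}^{m_\ell}\binom{m_\ell}{b}_{\!\ell}\ell^{\,b(b+1)/2}
= \prod_\ell\prod_{b=1}^{m_\ell}(1+\ell^b)
= \prod_\ell\ell^{\,m_\ell^2/2+O(m_\ell)}.
\]
Even after replacing $m_\ell$ by $m_\ell+b_0$, this is summable against
$\prod_\ell\ell^{-m_\ell^2}$. So $\mu(N')=\int\psi\Phi\,d\mu$ is determined by
the numbers $m_H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main-proof}

Let $\#k$ and the even integer $n$ both tend to infinity, at arbitrary relative
rates. Say that a local type $\varepsilon$ has \emph{parity $i$} if the right
side of \eqref{eq:sign} is $(-1)^i$. For such $\varepsilon$, the distribution of
$\Sel_\nu(A_\chi)$ over $\QT^n_\varepsilon(k)$ is supported on $\mathcal N_i$, by
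Lemma~\ref{lem:parity}. By Theorem~\ref{thm:moments} and
Proposition~\ref{prop:moment-problem}, it converges to $\pbklpr{i}$, however the
types $\varepsilon$ of parity $i$ are chosen along the way.

There are at most $2^{\deg Z}$ local types over $k$. By \eqref{eq:count} with
$H=0$, the sets $\QT^n_\varepsilon(k)$ have asymptotically equal sizes. By
Hypotheses~\ref{hyp}(d), a closed point $z$ of $Z_k$ over $z_0$ has $a_z=1$. So
changing $\varepsilon(z)$ changes the parity, and exactly half of the types have
each parity. Therefore
\[
\Prob\big(\Sel_\nu(A_\chi)\simeq H:\chi\in\QT^n(k)\big)
\longrightarrow \Prob\big(\bklpr\simeq H\big)
\qquad\text{as } \min(\#k,n)\to\infty.
\]
This joint limit implies both iterated limits in Theorem~\ref{thm:main}. \qed

\begin{remark}\label{rem:minimalist}
In the same limit, the $\ell^\infty$-Selmer rank of $A_\chi$ is $0$ or $1$, each
with probability $1/2$. Indeed, by Lemma~\ref{lem:selmer} for the powers of
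$\ell$, this rank is the dimension of the fixed space of $\Frob$ on
$V_\ell\otimes\Q_\ell$. By \eqref{eq:det}, its parity is that of $\varepsilon$,
and so is equidistributed. If the rank is at least $2$, then
$\#\Sel_{\ell^b}(A_\chi) \ge \ell^{2b}$. By Theorem~\ref{thm:moments}, the
average size of this group tends to $1+\ell+\dots+\ell^b<2\ell^b$. So the rank is
at least $2$ with limiting probability at most $2\ell^{-b}$, for every $b$.
\end{remark}

\end{document}
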